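\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{A finite energy criterion and two-sided estimates\\
for singular equations with Dirichlet operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $-Au=g(u)\cdot\mu$, in which $A$ generates a
transient regular symmetric Dirichlet form, $\mu$ is any positive smooth
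measure and $g$ is any positive, continuous and nonincreasing function. We
show that the solution is governed by a linear problem. For
$g(u)=u^{-\gamma}$ this problem is $L^{1/(1+\gamma)}w=1$, where formally
$L=-\mu^{-1}A$. We obtain a necessary and sufficient condition for the
solution to have finite energy, and we compute the energy up to absolute
constants. The Lazer--McKenna threshold $\gamma<3$ is a special case. We
also obtain two-sided pointwise bounds and the critical exponent for
existence. For $\Delta^{\alpha/2}$, $\alpha\in(0,2]$, in a bounded
Lipschitz domain of $\BR^d$, $d\ge2$, $d>\alpha$, we determine the solution
pointwise up to multiplicative constants.
\end{abstract}

\noindent{\small\bf Mathematics Subject Classification (2020): 35J75, 60J45, 31C25.}

\section{Introduction}

Consider a transient regular symmetric Dirichlet form $(\EE,D[\EE])$ on
$L^2(E;m)$, its generator $A$, and a nontrivial positive smooth measure
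$\mu$ on $E$. This paper deals with the equation
\begin{equation}\label{eq}
-Au=g(u)\cdot\mu,
\end{equation}
where $g:(0,\infty)\to(0,\infty)$ is continuous and nonincreasing. Nothing
is assumed about the size of $\mu$ or about the rate at which $g$ blows up
at zero. The basic example is
\begin{equation}\label{model}
-\Delta^{\alpha/2}u=u^{-\gamma}\cdot\mu\quad\mbox{in }D,\qquad
u=0\quad\mbox{outside }D,
\end{equation}
with $\alpha\in(0,2]$, $\gamma>0$ and $D\subset\BR^d$ open. We write
$\delta(x)=\operatorname{dist}(x,\BR^d\setminus D)$, and we let $\Psi$ be
the solution of
\[
\Psi'=g(\Psi),\qquad\Psi(0)=0.
\]
Thus $\Psi(t)=((1+\gamma)t)^{1/(1+\gamma)}$ if $g(u)=u^{-\gamma}$.

For $g$ comparable to $u^{-\gamma}$, Klimsiak \cite{K} extended the theory
of Boccardo and Orsina \cite{BO} to Dirichlet forms. He proved that a
solution exists if the potential $R\mu$ is finite, and that
$u^{(1+\gamma)/2}$ has finite energy if $\mu(E)<\infty$. The pointwise
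information available in this generality is the upper bound
\begin{equation}\label{old}
u\le\Psi(R\mu),
\end{equation}
see \cite{K} and Grigor'yan and Verbitsky \cite{GV}. It is not of the right
order even for $\alpha=2$, $\mu=dx$ and a smooth bounded domain. There it
gives $u\le C\delta^{1/(1+\gamma)}$, whereas near the boundary $u$ is
comparable to $\delta$, $\delta|\log\delta|^{1/2}$ or
$\delta^{2/(1+\gamma)}$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$
(see \cite{CRT,GL,LM}). Lazer and McKenna \cite{LM} found that in this case
$u$ has finite energy if and only if $\gamma<3$. These results have many
extensions (see the survey \cite{OP2}, and \cite{AGS} for $\alpha<2$),
mostly based on barriers built from $\delta$ or from the first
eigenfunction. Our aim is to find what determines the existence, the size
and the energy of the solution when no such barriers are available.

The work has two parts. The first one (Sections \ref{s3} and \ref{s4})
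concerns arbitrary forms. Let $A^\mu$ be the additive functional with Revuz
measure $\mu$ and let $Z=A^\mu_\infty$. Then (\ref{old}) reads
$u(x)\le\Psi(E_xZ)$. We show that the relevant function is instead
\begin{equation}\label{w}
w(x)=E_x\Psi(Z).
\end{equation}
It is obtained by solving a linear problem. Indeed, $P_x(Z>s)=e^{-sL}1(x)$,
where $L$ is the operator of the weighted eigenvalue problem
$-A\varphi=\lambda\varphi\cdot\mu$. For $g(u)=u^{-\gamma}$ the function $w$
is a constant multiple of $L^{-1/(1+\gamma)}1$. In short, $\Psi$ has to be
applied to the operator $L^{-1}$ rather than to the function
$L^{-1}1=R\mu$.

Our main result (Theorem \ref{main}) says that (\ref{eq}) has a solution of
finite energy if and only if $\int_EE_x(\Psi^2)'(Z)\,\mu(dx)<\infty$, and
that this integral is comparable to the energy. If $\mu$ is finite and
$\Sigma$ is the spectral measure of $L$ at the constant function $1$, the
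result takes the form (Theorem \ref{spectral})
\begin{equation}\label{intro.energy}
\EE(u,u)\asymp\int_0^\infty\lambda\,\Psi(1/\lambda)^2\,\Sigma(d\lambda).
\end{equation}
The constants in (\ref{intro.energy}) are absolute: they do not depend on
$A$, $\mu$ or $g$. A similar formula holds for each power $u^{q/2}$, $q>1$.
For $g(u)=u^{-\gamma}$ we get
\begin{equation}\label{intro.LM}
\EE(u,u)<\infty\quad\Longleftrightarrow\quad1\in D(L^{\vartheta/2}),
\qquad\vartheta=\frac{\gamma-1}{\gamma+1}.
\end{equation}
For the Dirichlet Laplacian in a smooth bounded domain the last condition
means $\vartheta<1/2$, and this is where the number $3$ comes from. In the
von Koch snowflake the threshold is $2\log_23-1$.

Let us compare this with the known criteria, which concern local operators.
For $A=\Delta$, $\gamma>1$ and $\mu=f\,dx$ with $0<f\in L^1$, Sun and Zhang
\cite{SZ} proved that a solution in $H^1_0$ exists if and only if
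$\int f|v|^{1-\gamma}\,dx<\infty$ for some $v\in H^1_0$. This leaves the
task of deciding whether such a $v$ exists. Oliva and Petitta \cite{OP1}
found the range of $\gamma$ in which all data from a given Lebesgue space
on a smooth domain give finite energy. For $\gamma<1$, Hara \cite{Hara}
gave a criterion in terms of a power of the potential of $\mu$. The
analogous condition for $\gamma>1$, namely
$\int(R\mu)^{-\vartheta}\,d\mu<\infty$, holds in a ball for every $\gamma$,
so it does not detect the Lazer--McKenna threshold.

Pointwise bounds are proved in Theorem \ref{point}. For $g(u)=u^{-\gamma}$
they read
\begin{equation}\label{intro.point}
\Big(\int_0^\infty P_x(Z>s)^{1+\gamma}\,ds\Big)^{1/(1+\gamma)}\le u(x)\le w(x).
\end{equation}
Finiteness of the right-hand side is sufficient for existence, and
finiteness of the left-hand side is necessary. This identifies the critical
value of $\gamma$ for every $A$ and $\mu$. If $R\mu$ is bounded, then $u$
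and $w$ differ at most by a logarithmic factor (Corollary \ref{power}).
Neither inequality in (\ref{intro.point}) can be reversed (Remark
\ref{optimal}). At the critical exponent a gap between the two existence
conditions therefore remains, and the only necessary and sufficient
condition we have there is the implicit one of Proposition \ref{exist}.

In the second part (Sections \ref{s5} and \ref{s6}) we remove the
logarithmic gap for $\Delta^{\alpha/2}$ in a bounded Lipschitz domain,
assuming $d\ge2$ and $d>\alpha$. Theorem \ref{intrinsic} gives matching
upper and lower bounds for every smooth $\mu$. It is the counterpart, for
negative exponents, of the estimates of Cao and Verbitsky \cite{CV} and
Verbitsky \cite{V} for $g(u)=u^q$, $0<q<1$. Like them, it involves local
variational quantities. Theorem \ref{lip} is explicit. For problem
(\ref{model}) with $\mu=dx$ it gives
\begin{equation}\label{intro.lip}
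u(x)\asymp\inf_{s>0}\Big\{s\phi(x)+\int_D
\frac{G(x,y)\,dy}{\big(s\phi(y)+\delta(y)^{\alpha/(1+\gamma)}\big)^{\gamma}}\Big\},
\qquad x\in D,
\end{equation}
where $G$ is the Green function and $\phi=G(\cdot,x_0)\wedge1$. Growth
estimates in Lipschitz domains were obtained for $\alpha=2$ by Guo, Li and
Zhang \cite{GLZ} by comparison with cones. Formula (\ref{intro.lip}) is
two-sided at every point and requires no tangent cone. It also reveals a
second threshold, $\gamma=1+2/\alpha$, at which the power of the logarithm
at the vertex of a critical cone changes (Corollary \ref{cone}).

The first part uses the inequalities of Doob and Garsia and an energy
estimate from \cite{K}. The comparison of a backward stochastic equation
with its version under full information, by means of Jensen's inequality,
is known in utility theory (see \cite{Sk}); our upper bound for convex $g$
is of this kind. The second part uses the Green function estimates of
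Bogdan \cite{B2} and Jakubowski \cite{J}, together with the division by
$\phi$ that is familiar from \cite{V}.

\section{Preliminaries}\label{s2}

We follow the terminology of \cite{FOT}. The space $E$ is locally compact,
separable and metric, and $m$ is a Radon measure with full support. We
denote by $D_e[\EE]$ the extended Dirichlet space and put $\EE(v,v)=\infty$
if $v\notin D_e[\EE]$. The associated Hunt process is $(X_t,P_x)$, with
filtration $(\FF_t)$, shifts $\theta_t$ and lifetime $\zeta$. Functions are
universally measurable and vanish at the cemetery. By deleting a properly
exceptional set from $E$, we can make countably many statements that hold
quasi-everywhere (q.e.) hold everywhere. We do so without comment. The
relation $a\asymp b$ means $C^{-1}b\le a\le Cb$.

For a positive smooth measure $\nu$ we put $R\nu(x)=E_xA^\nu_\infty$. The
measure $\mu$ is fixed, and for $f:E\to[0,\infty]$ we write
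\[
Vf(x)=E_x\int_0^\infty f(X_t)\,dA^\mu_t,\qquad Z=A^\mu_\infty,\qquad
T_x(s)=P_x(Z>s).
\]
The function $Vf$ is excessive. If $h$ is excessive, then $h(X_t)$ is right
continuous and $E_xh(X_T)\le h(x)$ for every stopping time $T$. Let
$\tau_s=\inf\{t:A^\mu_t>s\}$. Then $\{\tau_s<\infty\}=\{Z>s\}$, and a
change of variables gives
\begin{equation}\label{tc}
Vf(x)=\int_0^\infty E_x\big[f(X_{\tau_s});\,Z>s\big]\,ds.
\end{equation}

Let $S^{(0)}_{00}$ be the class of finite positive smooth measures with
bounded potential. We use the following facts from \cite[Sections 2.2 and
5.1]{FOT}. There are increasing closed sets $F_n$ such that
\begin{equation}\label{nest}
\one_{F_n}\cdot\mu\in S^{(0)}_{00},\qquad
\lim_{n\to\infty}\sigma_n\ge\zeta\quad P_x\mbox{-a.s. for q.e. }x,
\end{equation}
where $\sigma_n$ is the hitting time of $E\setminus F_n$, and $\mu$ is
carried by $\bigcup_nF_n$. Put
\[
\BB=\{\eta\in S^{(0)}_{00}:R\eta\le1\mbox{ q.e.}\}.
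\]
A nearly Borel set that is null for every $\eta\in\BB$ is exceptional.
Moreover,
\begin{equation}\label{mass}
\int_Ef\,d\mu=\sup_{\eta\in\BB}\int_EVf\,d\eta .
\end{equation}
Indeed, $\int Vf\,d\eta=\int fR\eta\,d\mu$ by symmetry, and $\BB$ contains
the equilibrium measures of relatively compact open sets, whose potentials
increase to $1$ q.e. In particular, $R\mu<\infty$ q.e. if $\mu$ is finite.

For a function $v$ put $v^*=\sup_{t\ge0}v(X_t)$. If $v=Vf$ and
$v(x)<\infty$, then Garsia's inequality (see \cite[VI.99]{DM}) states that
\begin{equation}\label{garsia}
\Big\|\int_0^\infty f(X_t)\,dA^\mu_t\Big\|_{L^q(P_x)}\le q\,\|v^*\|_{L^q(P_x)},
\qquad q\ge1.
\end{equation}

We extend $g$ to $[0,\infty]$ by continuity, allowing $g(0)=\infty$. The
function $\Psi$ is the inverse of $H(s)=\int_0^sdr/g(r)$. It is increasing
and concave, and $\Psi(\infty)=\infty$. Comparing $\Psi$ with its tangent
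at $H(s)$, we get
\begin{equation}\label{tangent}
\Psi(t)\le s+g(s)t,\qquad s>0,\ t\ge0.
\end{equation}

In the next lemma, and whenever we apply it to $\Phi=\Psi^q$, we use the
convention $\Phi'(0)=\Phi'(\infty)=\infty$.

\begin{lemma}\label{rep}
Let $\Phi\in C^1(0,\infty)$ be increasing, with $\Phi(0)=\Phi(0+)=0$ and
$\Phi(\infty)=\infty$. Put $f(x)=E_x\Phi'(Z)$. Then $E_x\Phi(Z)=Vf(x)$.
\end{lemma}

\begin{proof}
On $\{Z>s\}$ we have $Z\circ\theta_{\tau_s}=Z-s$, because $A^\mu$ is
continuous. By (\ref{tc}) and the strong Markov property,
$Vf(x)=E_x\int_0^Z\Phi'(Z-s)\,ds=E_x\Phi(Z)$.
\end{proof}

\section{Existence of solutions and pointwise estimates}\label{s3}

\begin{definition}
A function $u\ge0$ is a \emph{solution} of (\ref{eq}) if $u=Vg(u)<\infty$
q.e. An excessive function $v$ is a \emph{supersolution} if
$Vg(v)\le v<\infty$ q.e.
\end{definition}

A solution is quasi-continuous (see \cite[Lemma 4.3]{KR}) and is positive
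q.e. on $\{R\mu>0\}$. For irreducible forms our definition therefore agrees
with that of \cite{K}. No boundary condition is imposed on a supersolution.

We start with the classical domination principle, in the form in which we
need it.

\begin{lemma}\label{dom}
{\rm(i)} If $f\ge0$ and $h$ is excessive, then
$Vf\le h+V(f\one_{\{Vf>h\}})$.

{\rm(ii)} If $f_1,f_2\ge0$, $Vf_1<\infty$ and $f_1\le f_2$ on
$\{Vf_1>Vf_2\}$, then $Vf_1\le Vf_2$.
\end{lemma}

\begin{proof}
(i) Put $f_0=f\one_{\{Vf\le h\}}$ and
$T=\inf\{t\ge0:Vf_0(X_t)\le h(X_t)\}$. Since $Vf_0\le Vf$, we have
$f_0(X_t)=0$ for $t<T$. By right continuity, $Vf_0(X_T)\le h(X_T)$. As
$A^\mu$ is continuous,
\[
Vf_0(x)=E_xVf_0(X_T)\le E_xh(X_T)\le h(x).
\]

(ii) Put $f_1'=(f_1-f_2)\one_{\{f_1>f_2\}}$ and
$f_2'=(f_2-f_1)\one_{\{f_2>f_1\}}$. Since $V(f_1\wedge f_2)<\infty$, the
sets $\{Vf_1'>Vf_2'\}$ and $\{Vf_1>Vf_2\}$ coincide, and $f_1'$ vanishes on
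them. By (i), $Vf_1'\le Vf_2'$. It remains to add $V(f_1\wedge f_2)$.
\end{proof}

By (i), a solution $u$ satisfies
\begin{equation}\label{kato}
u\le h+V\big(g(u)\one_{\{u>h\}}\big)\le h+Vg(h)\qquad\mbox{for every excessive }h.
\end{equation}

\begin{proposition}\label{exist}
Equation {\rm(\ref{eq})} has at most one solution. It has a solution if and
only if there is $f\ge0$ such that $h=Vf$ satisfies $h+Vg(h)<\infty$ q.e.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{dom}(ii). If $u$ is a solution, we may
take $h=u$.

Conversely, let $h$ be given, and let $F_n$ be as in (\ref{nest}). For a
bounded continuous nonincreasing nonlinearity and a measure with finite
potential, a solution exists by \cite[Proposition 3.7]{K}. Hence there are
bounded functions $u_n$ with
\[
u_n=Vf_n,\qquad f_n=g(u_n+1/n)\one_{F_n}.
\]
By Lemma \ref{dom}, the sequence $\{u_n\}$ increases and
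$u_n\le h+Vg(h)$. Its limit $u$ is finite q.e., and $f_n\to g(u)$
$\mu$-a.e. By Fatou's lemma, $u\ge Vg(u)$.

To prove the opposite inequality, put
\[
h_k(x)=\frac1k+E_xh(X_{\sigma_k})
=\frac1k+E_x\int_{\sigma_k}^\infty f(X_t)\,dA^\mu_t .
\]
The function $h_k$ is excessive, and $h_k\to0$ q.e. by (\ref{nest}). On the
open set $E\setminus F_k$ we have $h_k\ge h$. Hence
$g(h_k)\le g(1/k)\one_{F_k}+g(h)$, and so $Vg(h_k)<\infty$ q.e. By Lemma
\ref{dom}(i),
\[
u_n\le h_k+V(f_n\one_{\{u_n>h_k\}}),\qquad\mbox{and}\qquad
f_n\one_{\{u_n>h_k\}}\le g(h_k).
\]
The reverse Fatou lemma now gives $u\le h_k+Vg(u)$. We let $k\to\infty$.
\end{proof}

\begin{theorem}\label{point}
Let $w$ be defined by {\rm(\ref{w})}.
\begin{enumerate}
\item[\rm(i)] If $w<\infty$ q.e., then {\rm(\ref{eq})} has a solution.
Every solution satisfies $u\le2w$ q.e.
\item[\rm(ii)] Every supersolution $v$ satisfies, for q.e. $x$,
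\begin{equation}\label{lower}
v(x)\ge\frac12\int_{\{s:\,T_x(s)>0\}}T_x(s)\,
g\Big(\frac{2v(x)}{T_x(s)}\Big)\,ds.
\end{equation}
\end{enumerate}
If $g$ is convex, the number $2$ may be replaced by $1$ throughout.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{rep}, $w=Vf$ with
$f(x)=E_x\Psi'(Z)\ge E_xg(\Psi(Z))$. If $w(x)<\infty$, then
$P_x(\Psi(Z)\le2w(x))\ge1/2$ by Markov's inequality. Therefore
\[
g(2w)\le2f\quad\mbox{on }\{w<\infty\}.
\]
If $w<\infty$ q.e., then $Vg(2w)\le2w$, and Proposition \ref{exist} applies
with $h=2w$. If $u$ is any solution, then $g(u)\le g(2w)\le2f$ on
$\{u>2w\}$, so $u\le2w$ by Lemma \ref{dom}(ii).

(ii) Since $v$ is excessive, $E_x[v(X_{\tau_s})\mid Z>s]\le v(x)/T_x(s)$.
By Markov's inequality,
\[
E_x\big[g(v(X_{\tau_s}))\mid Z>s\big]\ge\frac12\,g\Big(\frac{2v(x)}{T_x(s)}\Big).
\]
Now (\ref{lower}) follows from (\ref{tc}) and the inequality $v\ge Vg(v)$.

For convex $g$ we use Jensen's inequality in place of Markov's in both
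parts.
\end{proof}

\begin{corollary}\label{power}
Let $g(u)=u^{-\gamma}$ and $p=1+\gamma$.
\begin{enumerate}
\item[\rm(i)] Every solution satisfies {\rm(\ref{intro.point})} q.e., and
the first inequality there holds for every supersolution.
\item[\rm(ii)] Let $a_*=\sup\{a\ge0:E_xZ^a<\infty\mbox{ for q.e. }x\}$. If
$1/p<a_*$, there is a solution. If $1/p>a_*$, there is no supersolution.
\item[\rm(iii)] If $R\mu\le M$ q.e., then q.e. on $\{R\mu>0\}$,
\begin{equation}\label{log}
u\le w\le u\Big(2+\Big(\log\frac{\Psi(M)}{u}\Big)^{\gamma/(1+\gamma)}\Big).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (i) and the first half of (ii) are the convex case of Theorem
\ref{point}. If $v$ is a supersolution, then $sT_x(s)^p\le v(x)^p$ by (i).
Hence $E_xZ^a<\infty$ for all $a<1/p$, which completes (ii).

(iii) By concavity, $u\le w\le\Psi(R\mu)\le\Psi(M)$. Hence $t=H(u(x))\le M$.
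We split the integral $w(x)=\int_0^\infty T_x(s)\Psi'(s)\,ds$ at $t$ and
$M$. The first piece is at most $\Psi(t)=u(x)$. The last one is at most
\[
\Psi'(M)R\mu(x)=g(\Psi(M))V1(x)\le Vg(u)(x)=u(x).
\]
Since $\Psi'(s)^{p/\gamma}=1/(ps)$, H\"older's inequality and (i) bound the
middle piece by
\[
u(x)\Big(\int_t^M\frac{ds}{ps}\Big)^{\gamma/p}
=u(x)\Big(\log\frac{\Psi(M)}{u(x)}\Big)^{\gamma/p}.\qedhere
\]
\end{proof}

\begin{example}
In problem (\ref{model}) with $\mu=dx$, the variable $Z$ is the exit time
from $D$. So in every open set on which the killed process is transient,
the critical exponent is determined by the moments of the exit time. If
$T_x(s)\asymp s^{-a}$ for large $s$, then by Corollary \ref{power} a
solution exists if and only if $a(1+\gamma)>1$. In a half-space $a=1/2$ for
every $\alpha$, and the condition is $\gamma>1$, although
$R\mu\equiv\infty$. For $\alpha=2$ and cones the threshold is known
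\cite{KLMS}.
\end{example}

\section{Regularity of solutions}\label{s4}

The bound $u\le2w$ cannot be reversed pointwise. It can be reversed after
passing to maximal functions.

\begin{proposition}\label{maximal}
Let $u$ be a solution of {\rm(\ref{eq})} and let $q>1$. Then for q.e. $x$,
\[
\frac1{q+1}\|\Psi(Z)\|_{L^q(P_x)}\le\|u^*\|_{L^q(P_x)}
\le\frac{2q}{q-1}\|\Psi(Z)\|_{L^q(P_x)}.
\]
\end{proposition}

\begin{proof}
Put $B=\int_0^\infty g(u(X_t))\,dA^\mu_t$. For every $s>u^*$ we have
$g(s)Z\le B$. By (\ref{tangent}) it follows that
\[
\Psi(Z)\le u^*+B.
\]
Together with (\ref{garsia}) this gives the first inequality. For the
second one we may assume that $\Psi(Z)\in L^q(P_x)$. By Theorem \ref{point}
and the Markov property,
\[
u(X_t)\le2w(X_t)=2E_x[\Psi(Z-A^\mu_t)\mid\FF_t]\le2E_x[\Psi(Z)\mid\FF_t],
\]
and we apply Doob's inequality.
\end{proof}

Next we express the energy through the maximal function. The first
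inequality below is a probabilistic form of Maz'ya's capacitary strong type
inequality (cf. \cite[Section 2.4]{FOT}).

\begin{lemma}\label{energy}
Let $v=Vf$ be finite q.e. and let $q>1$. There is $C_q$, depending only on
$q$, such that
\[
\frac18\sup_{\eta\in\BB}E_\eta(v^*)^q\le\EE(v^{q/2},v^{q/2})
\le C_q\sup_{\eta\in\BB}E_\eta(v^*)^q .
\]
\end{lemma}

\begin{proof}
Suppose that $v^{q/2}\in D_e[\EE]$. Let $h$ be the element of least energy
in the closed convex set $\{k\in D_e[\EE]:k\ge v^{q/2}\ m\mbox{-a.e.}\}$.
Then $\EE(h,k)\ge0$ for all nonnegative $k\in D_e[\EE]$. By
\cite[Section 2.2]{FOT}, $h=R\nu$ for a smooth measure $\nu$, and
$\EE(h,h)=\int h\,d\nu$. By quasi-continuity, $h\ge v^{q/2}$ q.e. Since
$h(X_t)\le E_x[A^\nu_\infty\mid\FF_t]$, Doob's inequality gives, for
$\eta\in\BB$,
\begin{align*}
E_\eta(v^*)^q\le4E_\eta(A^\nu_\infty)^2
&=8E_\eta\int_0^\infty h(X_t)\,dA^\nu_t\\
&=8\int_EhR\eta\,d\nu\le8\EE(h,h)\le8\EE(v^{q/2},v^{q/2}).
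\end{align*}

Now suppose that $N=\sup_{\eta\in\BB}E_\eta(v^*)^q<\infty$. By
(\ref{mass}), H\"older's inequality and (\ref{garsia}),
\[
\int_Ev^{q-1}f\,d\mu\le\sup_{\eta\in\BB}
E_\eta\Big[(v^*)^{q-1}\int_0^\infty f(X_t)\,dA^\mu_t\Big]\le qN .
\]
By \cite[Proposition 4.5]{K}, there is $c_q$ such that
\[
\EE((R\nu)^{q/2},(R\nu)^{q/2})\le c_q\int_E(R\nu)^{q-1}\,d\nu
\]
for every finite positive smooth measure $\nu$. We apply this to
$\nu_n=(f\wedge n)\one_{F_n}\cdot\mu$. The functions $(R\nu_n)^{q/2}$
increase to $v^{q/2}$, and their energies are at most $qc_qN$. By the
Banach--Saks theorem, $v^{q/2}$ belongs to $D_e[\EE]$ and satisfies the
same bound.
\end{proof}

\begin{theorem}\label{main}
Let $q>1$ and
\[
J_q=\int_EE_x(\Psi^q)'(Z)\,\mu(dx).
\]
Equation {\rm(\ref{eq})} has a solution $u$ with $u^{q/2}\in D_e[\EE]$ if
and only if $J_q<\infty$. In that case
\[
\EE(u^{q/2},u^{q/2})\asymp J_q,
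\]
with constants depending only on $q$.
\end{theorem}

\begin{proof}
By Lemma \ref{rep} with $\Phi=\Psi^q$ and by (\ref{mass}),
\[
J_q=\sup_{\eta\in\BB}E_\eta\Psi(Z)^q .
\]
If $J_q<\infty$, then the set $\{w=\infty\}$ is null for every
$\eta\in\BB$, hence exceptional. So a solution exists by Theorem
\ref{point}. Whenever a solution $u$ exists, Lemma \ref{energy} and
Proposition \ref{maximal} give
\[
\EE(u^{q/2},u^{q/2})\asymp\sup_{\eta\in\BB}E_\eta(u^*)^q
\asymp\sup_{\eta\in\BB}E_\eta\Psi(Z)^q=J_q,
\]
whether these quantities are finite or not.
\end{proof}

For $g(u)=u^{-\gamma}$ and $q=1+\gamma$ the function $\Psi^q$ is linear,
and $J_q=(1+\gamma)\mu(E)$. This gives the estimate of
\cite[Theorem 4.6(ii)]{K} together with its converse.

Suppose now that $\mu$ is finite. By \cite[Theorem 6.2.1]{FOT}, the
operators $f\mapsto E_\cdot f(X_{\tau_s})$ form a strongly continuous
symmetric contraction semigroup $e^{-sL}$ on $L^2(E;\mu)$. By (\ref{tc}),
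its potential operator is $V$, so formally $L=-\mu^{-1}A$. We have
$T_x(s)=e^{-sL}1(x)$ for $\mu$-a.e. $x$. Hence
\[
w=\int_0^\infty\Psi'(s)\,e^{-sL}1\,ds\qquad\mu\mbox{-a.e.}
\]
For $g(u)=u^{-\gamma}$ this is a constant multiple of the usual integral
defining $L^{-1/(1+\gamma)}1$. Let $\Sigma$ be the spectral measure of $L$
at the function $1$.

\begin{theorem}\label{spectral}
Let $\mu$ be finite and let $q>1$. Then {\rm(\ref{eq})} has a solution $u$,
and
\[
\EE(u^{q/2},u^{q/2})\asymp\int_{(0,\infty)}\lambda\,\Psi(1/\lambda)^q\,\Sigma(d\lambda),
\]
with constants depending only on $q$. In particular,
{\rm(\ref{intro.energy})} and {\rm(\ref{intro.LM})} hold.
\end{theorem}

\begin{proof}
Since $w\le\Psi(R\mu)<\infty$ q.e., a solution exists and $Z<\infty$
$P_\mu$-a.e. Moreover,
\[
P_\mu(Z>s)=\int_Ee^{-sL}1\,d\mu=\int_{[0,\infty)}e^{-\lambda s}\,\Sigma(d\lambda).
\]
Letting $s\to0$ and $s\to\infty$ shows that $P_\mu(Z=0)=0$ and
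$\Sigma(\{0\})=0$. Thus the law of $Z$ under $P_\mu$ has the density
$\int\lambda e^{-\lambda s}\,\Sigma(d\lambda)$. Integrating by parts, we
get
\[
J_q=\int\!\!\int_0^\infty(\Psi^q)'(s)\lambda e^{-\lambda s}\,ds\,\Sigma(d\lambda)
=\int\lambda\int_0^\infty\Psi(t/\lambda)^qe^{-t}\,dt\,\Sigma(d\lambda).
\]
By concavity, $1\wedge t\le\Psi(t/\lambda)/\Psi(1/\lambda)\le1\vee t$. The
result now follows from Theorem \ref{main}.
\end{proof}

\begin{example}\label{LMex}
Consider (\ref{model}) with $\mu=dx$ in an arbitrary open set $D$ of finite
measure. Let $\gamma>1$ and $\vartheta=(\gamma-1)/(\gamma+1)$.

(i) Let $\lambda_k$ and $\varphi_k$ be the Dirichlet eigenvalues and
orthonormal eigenfunctions, and let $Q(t)=\int_DP_x(\zeta>t)\,dx$ be the
heat content. By Theorem \ref{spectral},
\[
\EE(u,u)\asymp\sum_k\lambda_k^\vartheta\Big(\int_D\varphi_k\,dx\Big)^2
\asymp\int_0^\infty\frac{|D|-Q(t)}{t^{1+\vartheta}}\,dt,
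\]
with constants depending only on $\gamma$.

(ii) By Theorem \ref{main}, also
$\EE(u,u)\asymp\int_DE_x\zeta^{-\vartheta}\,dx$. Comparison with the exit
time from $B(x,\delta(x))$ gives $P_x(\zeta\le t)\le Ct\delta(x)^{-\alpha}$,
so $E_x\zeta^{-\vartheta}\le C\delta(x)^{-\alpha\vartheta}$. Suppose that
$|B(x,2\delta(x))\setminus D|\ge c\,\delta(x)^d$ for all $x\in D$. Then by
scaling $P_x(\zeta\le\delta(x)^\alpha)\ge c'$, and therefore
\[
\EE(u,u)\asymp\int_D\delta(x)^{-\alpha(\gamma-1)/(\gamma+1)}\,dx .
\]
In a bounded Lipschitz domain this is finite if and only if
$\alpha(\gamma-1)<\gamma+1$, in agreement with the results of \cite{LM} and
\cite{AGS} for smooth domains. In the von Koch snowflake
$|\{x\in D:\delta(x)<r\}|\asymp r^{2-\log_34}$, and for $\alpha=2$ the
condition is $\gamma<2\log_23-1$.
\end{example}

\begin{remark}
In \cite{K} the nonlinearity $\tilde g$ satisfies
$c_1\le\tilde g(s)s^\gamma\le c_2$ and need not be monotone. Let $\tilde u$
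be any solution for $\tilde g$. By Proposition \ref{exist} with
$h=\tilde u$, the solution $u$ for $g(s)=s^{-\gamma}$ exists. By Lemma
\ref{dom}(ii), $c_1^{1/(1+\gamma)}u\le\tilde u\le c_2^{1/(1+\gamma)}u$. By
Lemma \ref{energy}, the energies of $u^{q/2}$ and $\tilde u^{q/2}$ are
comparable. So all our estimates apply to $\tilde u$ up to constants.
\end{remark}

\section{Lipschitz domains: General measures}\label{s5}

From now on $\alpha\in(0,2]$, $d\ge2$, $d>\alpha$, the set $E=D\subset\BR^d$
is a bounded Lipschitz domain, and $A$ is $\Delta^{\alpha/2}$ with zero
exterior condition. Let $G$ be the Green function. We use the everywhere
defined versions
\[
Vf(x)=\int_DG(x,y)f(y)\,\mu(dy),\qquad u=Vg(u).
\]
An inequality between excessive functions that holds a.e. holds everywhere.
Hence (\ref{kato}) is valid at every point of $D$.

Fix $x_0\in D$ and put $\phi=G(\cdot,x_0)\wedge1$. This function is
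excessive. There is $c_0\in(0,1)$ such that for all $y\in D$ and
$0<r\le\diam D$ the ball $B(y,r)$ contains a point $y_r$ with
$\delta(y_r)\ge c_0r$. We need two known estimates, for which we refer to
\cite{B2} if $\alpha=2$ and to \cite{B1,J} if $\alpha<2$. The first one
combines the Harnack and Carleson inequalities: for every $N\ge1$,
\begin{equation}\label{carleson}
\phi(z)\le C_N\phi(y)\qquad\mbox{if }y,z\in D,\ |z-y|\le N\delta(y).
\end{equation}
The second one is
\begin{equation}\label{green}
G(y,z)\asymp\frac{\phi(y)\phi(z)}{\phi(y_r)^2}\,r^{\alpha-d},\qquad r=|y-z|.
\end{equation}
In the cited papers the reference point is chosen at the scale
$|y-z|\vee\delta(y)\vee\delta(z)$. By (\ref{carleson}) this makes no
difference. Put
\[
\phi(y,r)=\sup_{D\cap B(y,r)}\phi,\qquad
k(y,r)=\frac{r^{\alpha-d}}{\phi(y,r)^2},\qquad
K(y,z)=\frac{G(y,z)}{\phi(y)\phi(z)}.
\]
The function $k(y,\cdot)$ decreases, and $k(y,2r)\le2^{\alpha-d}k(y,r)$. By
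(\ref{carleson}), $\phi(y,Nr)\asymp\phi(y_r)$ for each fixed $N\ge1$. Hence
\begin{equation}\label{K}
\begin{aligned}
&K(y,z)\asymp k(y,|y-z|)\asymp k(z,|y-z|),\\
&k(y,r)\asymp k(z,r')\quad\mbox{if }|y-z|\le Nr,\ \ r/N\le r'\le Nr,
\end{aligned}
\end{equation}
the constants in the second line depending on $N$. In particular,
\begin{equation}\label{far}
K(y,z)\le C_NK(x,z)\qquad\mbox{if }|x-z|\le N|y-z|.
\end{equation}
We write $K\omega(y)=\int K(y,z)\,\omega(dz)$. For a solution $u$ we put
\begin{equation}\label{U}
U=u/\phi,\qquad\nu=\phi\,g(u)\cdot\mu,\qquad\mbox{so that}\quad U=K\nu .
\end{equation}

For a ball $B$ and $s>0$ define
\[
M(B,s)=\inf_\omega\Big\{\omega(D)+\int_{B\cap D}\phi\,
g\big(\phi\,(s+K\omega)\big)\,d\mu\Big\},
\]
where $\omega$ runs over the finite positive measures on $D$. This quantity
involves $\mu$ only through its restriction to $B$.

\begin{theorem}\label{intrinsic}
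Let $u$ be a solution of {\rm(\ref{eq})} and let $r_j=2^{-j}\diam D$. Then
\[
u(x)\asymp\phi(x)\inf_{s>0}\Big\{s+\sum_{j\ge0}k(x,r_j)\,M(B(x,r_j),s)\Big\},
\qquad x\in D,
\]
with constants independent of $\mu$ and $g$.
\end{theorem}

\begin{proof}
For the lower bound on $u$ we may assume that $U(x)<\infty$. Let $\omega_j$
be the restriction of $\nu$ to $B(x,2r_j)$. By (\ref{far}) there is $C$
such that $U\le s+K\omega_j$ on $B(x,r_j)$, where $s=CU(x)$. Since $g$ is
nonincreasing, $M(B(x,r_j),s)\le2\nu(B(x,2r_j))$. As $k(x,\cdot)$ decreases
geometrically,
\[
\sum_jk(x,r_j)\,\nu(B(x,2r_j))\le C\int_Dk(x,|x-z|)\,\nu(dz)\le CU(x).
\]

For the upper bound, fix $s>0$ and arbitrary finite positive measures
$\omega_j$. The sets $S_j=\{y\in D:r_{j+1}\le|y-x|<r_j\}$ cover
$D\setminus\{x\}$, and $\mu(\{x\})=0$. For each nonempty $S_j$ choose
$z_j\in S_j$. If $y\in S_j$ and $|z-x|<r_{j+2}$, then
$K(y,z)\le C_1K(y,z_j)$ by (\ref{K}). Let $\omega_j'$ be obtained from
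$\omega_j$ by removing its part in $B(x,r_{j+2})$ and placing the mass
$C_1\omega_j(D)$ at $z_j$. Then
\[
K\omega_j'\ge K\omega_j\quad\mbox{on }S_j,\qquad
K\omega_j'(x)\le Ck(x,r_j)\,\omega_j(D).
\]
The function $h=\phi\,(s+\sum_jK\omega_j')$ is excessive, and
$K(x,\cdot)\asymp k(x,r_j)$ on $S_j$. By (\ref{kato}),
\[
U(x)\le s+C\sum_jk(x,r_j)\Big\{\omega_j(D)+\int_{S_j}\phi\,
g\big(\phi\,(s+K\omega_j)\big)\,d\mu\Big\}.
\]
We now take the infimum over all $\omega_j$ and $s$.
\end{proof}

\section{Lipschitz domains: Boundary behaviour}\label{s6}

We keep the setting of Section \ref{s5} and assume in addition that
\begin{equation}\label{hyp}
\mu=\delta^{-\beta}\,dx\ \mbox{ with }\beta<\alpha,\qquad
s\mapsto s^\gamma g(s)\ \mbox{ is nondecreasing for some }\gamma>0.
\end{equation}
Constants may now depend on $D$, $x_0$, $\alpha$, $\beta$ and $\gamma$. Put
\[
\rho(r)=\Psi(r^{\alpha-\beta}),\qquad a=\frac{\alpha-\beta}{1+\gamma}.
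\]
By (\ref{hyp}), for $0<\varepsilon\le1$ we have
$g(\varepsilon s)\le\varepsilon^{-\gamma}g(s)$. Consequently
$H(\varepsilon s)\ge\varepsilon^{1+\gamma}H(s)$ and
$s/g(s)\ge H(s)\ge s/((1+\gamma)g(s))$. Together with the concavity of
$\Psi$ this gives
\begin{equation}\label{rho}
\varepsilon^{\alpha-\beta}\rho(r)\le\rho(\varepsilon r)\le\varepsilon^a\rho(r),
\qquad g(\rho(r))\,r^{-\beta}\le\rho(r)\,r^{-\alpha}.
\end{equation}
We shall compare the measure $\nu$ of (\ref{U}) with
\[
\Lambda=\phi\,g(\rho(\delta))\cdot\mu .
\]

\begin{lemma}\label{prep}
Assume {\rm(\ref{hyp})}. Then {\rm(\ref{eq})} has a bounded solution $u$,
and $u\ge c\rho(\delta)$ a.e. Moreover, for $y\in D$, $0<r\le\diam D$ and
$t>0$,
\begin{align}
\Lambda\big(B(y,3r)\cap\{\delta\le t\}\big)&\le C\rho(t)\,\phi(y,r)\,r^{d-\alpha},
\label{layer}\\
U(y)&\ge c\,\rho(r)/\phi(y,r).\label{up}
\end{align}
\end{lemma}

\begin{proof}
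If $\delta(y)\le t$, then $|B(y,2t)\setminus D|\ge ct^d$. By scaling,
$P_y(\zeta\le t^\alpha)\ge c$. We apply the strong Markov property at
successive entrances into $\{\delta\le t\}$, each at least $t^\alpha$ later
than the preceding one. The number of these entrances has a geometric tail,
so
\[
\int_{\{\delta\le t\}}G(x,z)\,dz\le Ct^\alpha,\qquad x\in D.
\]
Summing over dyadic layers, we see that $R\mu$ is bounded. So a bounded
solution exists by Theorem \ref{point}. In the same way, by (\ref{rho}),
\[
\phi(x)\int_{\{\delta\le t\}}K(x,z)\,\Lambda(dz)
\le C\sum_{j\ge0}\rho(2^{-j}t)\le C\rho(t).
\]
Take $x=y_r$. Then $\phi(x)\asymp\phi(y,r)$ and $K(x,z)\ge ck(y,r)$ for
$z\in B(y,3r)$. This proves (\ref{layer}).

Considering the exit time from $B(y,\delta(y)/2)$, we find that
$T_y(s)\ge1/2$ for $s\le c\,\delta(y)^{\alpha-\beta}$. By (\ref{lower}),
$u\ge c\,\delta^{\alpha-\beta}g(4u)$ a.e. Hence
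$H(4u)\ge c\,\delta^{\alpha-\beta}$, and so $u\ge c\rho(\delta)$ a.e.

It follows that $U\ge c\rho(r)/\phi(y,r)$ a.e. on the ball
$B=B(y_r,c_0r/2)$. Since $U=K\nu$, (\ref{up}) will be proved once we show
that
\[
\frac1{|B|}\int_BK(z',z)\,dz'\le CK(y,z),\qquad z\in D.
\]
For $|z-y|\ge4r$ this follows from (\ref{far}). For $|z-y|<4r$ we use
$K(z',z)\le C|z'-z|^{\alpha-d}\phi(z')^{-2}$ and $\phi\asymp\phi(y,r)$ on
$B$. The left-hand side is then at most $Ck(y,r)\le CK(y,z)$.
\end{proof}

\begin{theorem}\label{lip}
Assume {\rm(\ref{hyp})}. Then for all $x\in D$,
\[
u(x)\asymp\inf_{s>0}\Big\{s\phi(x)+\int_DG(x,y)\,
g\big(s\phi(y)+\rho(\delta(y))\big)\,\delta(y)^{-\beta}\,dy\Big\}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{prep}, $u\ge c(s\phi+\rho(\delta))$ a.e. on $\{u>s\phi\}$.
There $g(u)\le Cg(s\phi+\rho(\delta))$ by (\ref{hyp}). So the upper bound
on $u$ follows from (\ref{kato}) with $h=s\phi$.

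For the lower bound, fix $x$ and take $s=U(x)$. For a large constant $N$
put
\[
F=\{y\in D:U(y)>NU(x)\ \mbox{ and }\ u(y)>N\rho(\delta(y))\}.
\]
Outside $F$ we have $u\le N(s\phi+\rho(\delta))$, hence
$g(s\phi+\rho(\delta))\le N^\gamma g(u)$. So $D\setminus F$ contributes at
most $N^\gamma u(x)$ to the integral. On $F$ we use
$g(s\phi+\rho(\delta))\le g(\rho(\delta))$. It remains to prove that
\begin{equation}\label{goal}
\int_FK(x,y)\,\Lambda(dy)\le CU(x).
\end{equation}

\emph{Step 1: each point of $F$ is the centre of a ball of large
$\nu$-measure.} Let $y\in F$. We split the integral
$U(y)=\int K(y,z)\,\nu(dz)$. By (\ref{far}), the region
$|z-y|\ge|x-y|/20$ contributes at most $CU(x)$. Next,
$g(u)\le Cg(\rho(\delta))$ a.e. and $G(y,z)\le C|y-z|^{\alpha-d}$. By
(\ref{rho}), the ball $B(y,\delta(y)/2)$ therefore contributes at most
$C\rho(\delta(y))/\phi(y)$. Both bounds are at most $CU(y)/N$, with $C$
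independent of $N$. We fix $N=4C$. Then the remaining region contributes at
least $U(y)/2$, and so
\[
U(y)\le C\sum_lk(y,2^l\delta(y))\,\nu\big(B(y,2^l\delta(y))\big),
\]
where the sum is over $l\ge0$ with $2^l\delta(y)<|x-y|/10$. For at least
one such $l$, the $l$-th term is not less than $c\,2^{-al/2}U(y)$. Put
$r=2^l\delta(y)$ for this $l$. By (\ref{up}) and the definition of $k$,
\begin{equation}\label{heavy}
\nu(B(y,r))\ge c\,2^{-al/2}\rho(r)\,\phi(y,r)\,r^{d-\alpha},\qquad r<|x-y|/10.
\end{equation}
Let $F^l$ be the set of all $y\in F$ for which (\ref{heavy}) holds with
$r=2^l\delta(y)$. We have shown that $F=\bigcup_{l\ge0}F^l$.

\emph{Step 2: covering.} Fix $l$ and consider the balls
$B(y,2^l\delta(y))$, $y\in F^l$. By Vitali's lemma we can choose disjoint
balls $B_j=B(y_j,t_j)$ among them such that every ball of the family meets
some $B_j$ and has radius at most $2t_j$. Thus
\[
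F^l\subset\bigcup_jW_j,\qquad W_j=B(y_j,3t_j)\cap\{\delta\le2^{1-l}t_j\}.
\]
By (\ref{layer}), (\ref{rho}) and (\ref{heavy}),
\[
\Lambda(W_j)\le C2^{-al}\rho(t_j)\,\phi(y_j,t_j)\,t_j^{d-\alpha}
\le C2^{-al/2}\nu(B_j).
\]
Since $t_j<|x-y_j|/10$, we have $K(x,\cdot)\asymp K(x,y_j)$ on
$B(y_j,3t_j)$. Therefore
\[
\int_{F^l}K(x,y)\,\Lambda(dy)\le C2^{-al/2}\sum_j\int_{B_j}K(x,y)\,\nu(dy)
\le C2^{-al/2}U(x).
\]
Summing over $l$ gives (\ref{goal}).
\end{proof}

We apply the theorem at a conical point. Let $d\ge3$ and let
$\mathcal C$ be an open circular cone with vertex $0$ and aperture in
$(0,\pi)$. Let $\kappa>0$ be the degree of homogeneity of the positive
$\alpha$-harmonic function in $\mathcal C$ that vanishes outside
$\mathcal C$. Suppose that $D\cap B(0,2)=\mathcal C\cap B(0,2)$. By the
boundary Harnack principle and the known form of this function (see
\cite{Mi} for $\alpha<2$),
\begin{equation}\label{phicone}
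\phi(y)\asymp|y|^{\kappa-\alpha/2}\delta(y)^{\alpha/2},\qquad y\in D,\ |y|<1.
\end{equation}
We call the cone \emph{critical} if $\kappa=\alpha/(1+\gamma)$. For
$\alpha=2$ there is a critical cone for every $\gamma>0$.

\begin{corollary}\label{cone}
Let $u$ be the solution of {\rm(\ref{model})} with $\mu=dx$, and let the
cone be critical. Put $\ell=\log(1/|x|)$. Then, as $x\to0$ along the axis
of the cone,
\[
\frac{u(x)}{|x|^{\alpha/(1+\gamma)}}\asymp
\begin{cases}
\ell^{1/(1+\gamma)},&\gamma<1+2/\alpha,\\
(\ell\log\ell)^{1/(1+\gamma)},&\gamma=1+2/\alpha,\\
\ell^{\,\alpha(\gamma-1)/(2\gamma+2)},&\gamma>1+2/\alpha.
\end{cases}
\]
\end{corollary}

\begin{proof}
Here $\rho(\delta)\asymp\delta^\kappa$ and $\phi(x)\asymp|x|^\kappa$. By
Theorem \ref{lip}, $U(x)\asymp\inf_s(s+I(s))$, where
\[
I(s)=\int_DK(x,y)\,\phi(y)\big(s\phi(y)+\delta(y)^\kappa\big)^{-\gamma}\,dy.
\]
Put
\[
\Theta(s)=\int_0^1\xi^{\alpha/2}(s\xi^{\alpha/2}+\xi^\kappa)^{-\gamma}\,d\xi .
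\]
The region $|y|\ge1$ contributes $O(1)$ to $I(s)$, because $\Lambda$ is
finite by (\ref{layer}). The ball $B(x,\delta(x)/2)$ contributes at most
$C(1+s)^{-\gamma}\le C\Theta(s)$. In the rest of $D$ we have
$K(x,y)\asymp(|x|\vee|y|)^{\alpha-d-2\kappa}$. We use polar coordinates
$t=|y|$, $\xi=\delta(y)/|y|$, together with (\ref{phicone}) and the identity
$\kappa(1-\gamma)=2\kappa-\alpha$. The contribution of this region is then
comparable to
\[
\Theta(s)\int_0^1\Big(\frac t{t\vee|x|}\Big)^{d-\alpha+2\kappa}\frac{dt}t
\asymp\ell\,\Theta(s).
\]
Since $\Theta$ is positive and decreasing, $U(x)$ is comparable to the root
of the equation $s=\ell\,\Theta(s)$. This root tends to infinity with
$\ell$.

Let $s\ge2$. If $\gamma<1+2/\alpha$, then $\xi^{\alpha(1-\gamma)/2}$ is
integrable on $(0,1)$ and $\Theta(s)\asymp s^{-\gamma}$. Otherwise put
\[
b=\frac\alpha2-\kappa=\frac{\alpha(\gamma-1)}{2(\gamma+1)}\in(0,1),
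\qquad\xi_0=s^{-1/b}.
\]
Then
\[
\Theta(s)\asymp\int_0^{\xi_0}\xi^{-b}\,d\xi
+s^{-\gamma}\int_{\xi_0}^1\xi^{-b(1+\gamma)}\,d\xi .
\]
This is comparable to $s^{-\gamma}\log s$ if $\gamma=1+2/\alpha$, and to
$s^{1-1/b}$ if $\gamma>1+2/\alpha$. Solving $s=\ell\,\Theta(s)$ in the
three cases completes the proof.
\end{proof}

\begin{remark}\label{optimal}
Let $\alpha=2$ in Corollary \ref{cone}. For $|x|^2\le s\le1$ we have
$T_x(s)\asymp\phi(x)/\phi(x,\sqrt s)\asymp(|x|^2/s)^{1/(1+\gamma)}$ (see
\cite{Va}), and $T_x(s)\le C\phi(x)e^{-cs}$ for $s\ge1$. After division by
$|x|^{2/(1+\gamma)}$, the two sides of (\ref{intro.point}) are therefore
comparable to $\ell^{1/(1+\gamma)}$ and $\ell$. For $\gamma<2$ the solution
is comparable to the left-hand side, and the power of the logarithm in
(\ref{log}) is attained. For $\gamma>2$ the solution has the intermediate
order $\ell^{(\gamma-1)/(\gamma+1)}$. Hence neither inequality in
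(\ref{intro.point}) can be reversed, even for the Laplacian with constant
datum in a Lipschitz domain.
\end{remark}

\end{document}
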